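\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\iota}
\newcommand{\Tl}{T_{\lambda}}
\newcommand{\Tr}{T_{\rho}}
\newcommand{\lT}{{}_{\lambda}T}
\newcommand{\rT}{{}_{\rho}T}
\newcommand{\eB}{\varepsilon_{B}}
\newcommand{\eC}{\varepsilon_{C}}
\DeclareMathOperator{\End}{End}

\title[Multiplier Hopf algebroids and canonical maps]{Multiplier Hopf algebroids. A short proof of the characterization by canonical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

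\begin{document}

\begin{abstract}
Timmermann and Van Daele characterized the multiplier bialgebroids that have an antipode by bijectivity of two canonical maps. We give a short proof of this result and of the criterion for invertibility of the antipode, and close two gaps in the original argument. One of them forces a correction: an example shows that a condition on the counits, used in the original proof, has to be added to the statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A bialgebra has an antipode exactly when the map $a\oo b\mapsto\Delta(a)(1\oo b)$ is bijective. This principle underlies the theory of multiplier Hopf algebras \cite{VD}, \cite{VDsingle} and of multiplier Hopf monoids \cite{BL}, and has counterparts for bialgebroids \cite{BS}, \cite{Sch}. Timmermann and Van Daele \cite{TVD} extended it to multiplier bialgebroids, where the base algebras are non-commutative and none of the algebras needs to have a unit. In this article, we simplify their proof and determine the exact range of validity of their result.

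\medskip

We first recall the result. A multiplier bialgebroid has a total algebra $A$, base algebras $B,C\subseteq M(A)$ and two comultiplications $\Delta_B,\Delta_C$, which give rise to four canonical maps
\begin{equation}\label{eq:canonical}
\begin{aligned}
\Tr(a\oo b)&=\Delta_C(a)(1\oo b), &\qquad \lT(a\oo b)&=(a\oo1)\Delta_B(b),\\
\Tl(a\oo b)&=\Delta_C(b)(a\oo 1), & \rT(a\oo b)&=(1\oo b)\Delta_B(a)
\end{aligned}
\end{equation}
between balanced tensor products. Theorem 5.8 of \cite{TVD} states that an antipode $S$ exists if and only if there are counits $\eB,\eC$ and the maps $\Tr$ and $\lT$ are bijective. It adds that $S$ is unique and expresses the inverses of these maps through $S$. By \cite[\S6]{TVD}, the antipode is invertible precisely when $\Tl$ and $\rT$ are bijective too.

The proof given there relies on two assertions that it does not establish. The first, at the end of the proof of \cite[Proposition 5.3]{TVD}, is that
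\begin{equation}\label{eq:N}
\eB(A)A=A=A\eC(A).
\end{equation}
The lemma quoted for this only gives $A\eB(A)=A=\eC(A)A$. We show that counits and bijectivity of $\Tr$ and $\lT$ always yield a unique map $S$ with all properties of an antipode except possibly $S(A)A=A=AS(A)$, and that this last property is equivalent to \eqref{eq:N}. We also give an example where it fails. Thus \emph{one implication of the theorem is false as printed, and we prove it with the necessary condition \eqref{eq:N} added}. The condition is automatic if the counits are surjective, as in the unital case or for $B=C=\C$, and also if all four canonical maps are bijective.

The second assertion, used in \cite[Lemma 5.4, Proposition 5.7]{TVD}, is that $A\oo_BA$ is a non-degenerate left $A$-module. This is clear if $A$ has local units, but it is not one of the axioms, and we do not know whether it follows from them. Here the conclusion is correct, and we prove it without any additional assumption.

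\medskip

Our proof rests on two identities, \eqref{eq:key} and \eqref{eq:inverse}, each obtained by applying a single map to one of the two mixed co-associativity laws. When $\Tr$ and $\lT$ are bijective, the first identity shows that the obvious candidate for $S$ takes values in $M(A)$, satisfies the second antipode equation and reverses products. When $S$ is given, the first identity controls the kernel of $\Tr$ and the second its range. The first identity also factorizes $\Tl$ through $\id\oo S$, which settles the regular case. We need no fourfold tensor products, no multiplicativity law for the counits in the construction of $S$, and no second antipode in the regular case. If the two assertions above are granted, as in \cite{TVD}, then \S\ref{section:hopf} completes the proof of the characterization. No result of \cite{TVD} is used.

Several ingredients are known. The formula that defines $S$ is the usual one; see \cite{VD}, \cite[Proposition 4.2]{BS} and \cite{TVD}. The identities \eqref{eq:key}, \eqref{eq:inverse} and \eqref{eq:factor} occur in \cite[5.4, 5.7, 5.8, 5.10]{TVD}, where they are derived after an inverse of $\Tr$ has been constructed. We verify them first and deduce the rest from them. Our argument for anti-multiplicativity adapts the one for multiplier Hopf algebras in \cite[\S3]{VDsingle} and corresponds to multiplicativity of the translation map in \cite{Sch}. The example is modelled on the Hopf algebroid of a Frobenius extension \cite[\S3]{BS}.

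\medskip

The plan of the article is the following.

In \S\ref{section:bialgebroids}, we collect the definitions.

In \S\ref{section:hopf}, we prove the two identities and the characterization, Theorem \ref{theorem:main}.

In \S\ref{section:degenerate}, we supply the argument that is needed if $A\oo_BA$ is degenerate.

In \S\ref{section:regular}, we treat invertibility of the antipode.

In \S\ref{section:example}, we show that \eqref{eq:N} cannot be omitted.

\medskip

Algebras are complex and not necessarily unital, and a product of subspaces means the linear span of all products. A left $A$-module $V$ is \emph{non-degenerate} if $Av=0$ implies $v=0$, and likewise for right modules. The algebra $A$ is \emph{non-degenerate} if it is so as a left and as a right module, and \emph{idempotent} if $AA=A$. For non-degenerate $A$, we identify $a\in A$ with the linear operator $b\mapsto ab$, so that the multiplier algebra is $M(A)=\{T\in\End(A):AT\subseteq A\}$. We write $\id$ for identity maps, $\Sigma$ for the flip and $m$ for the multiplication $a\oo b\mapsto ab$.

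\section{Multiplier bialgebroids}\label{section:bialgebroids}

We restate Definitions 3.1, 5.1 and 5.2 of \cite{TVD} in the form in which we use them.

Let $A$ be a non-degenerate, idempotent algebra, let $B,C\subseteq M(A)$ be commuting subalgebras with $BA=AB=CA=AC=A$, and let $t_B\colon B\to C$ and $t_C\colon C\to B$ be anti-isomorphisms. The letters $a,b,c,d,f,u,v$ denote elements of $A$, while $x\in B$ and $y\in C$. Define four quotients of $A\oo A$ by the relations
\begin{align*}
L&\colon\ t_C(y)a\oo b=a\oo yb, & R&\colon\ ax\oo b=a\oo bt_B(x),\\
P&\colon\ ax\oo b=a\oo xb, & Q&\colon\ ay\oo b=a\oo yb.
\end{align*}
In \cite{TVD}, these are denoted by $A^C\oo{}_CA$, $A_B\oo{}^BA$, $A_B\oo{}_BA$ and $A_C\oo{}_CA$, respectively. Both legs of $L$ can be multiplied by $M(A)$ on the right, and both legs of $R$ on the left. On the remaining side, $y\oo1$ and $1\oo x$ act on either space.

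\begin{definition}\label{definition:bialgebroid}
A \emph{multiplier bialgebroid} $\mathcal A$ consists of data as above, a left action $\Delta_C$ of $A$ on $L$ and a right action $\Delta_B$ of $A$ on $R$, subject to the following conditions.
\begin{enumerate}
\item Over each of $A\oo1$ and $1\oo A$, the right module $L$ and the left module $R$ are non-degenerate.
\item There are elements $\Delta_C(a)(b\oo1)$ and $\Delta_C(a)(1\oo c)$ of $L$ which yield $\Delta_C(a)(b\oo c)$ when multiplied on the right by $1\oo c$ and $b\oo1$, respectively. Likewise, there are elements $(b\oo1)\Delta_B(a)$ and $(1\oo c)\Delta_B(a)$ of $R$ which yield $(b\oo c)\Delta_B(a)$ when multiplied by these factors on the left.
\item $\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$ for $\Delta=\Delta_B$ and $\Delta=\Delta_C$.
\item For $U\in\{\Tl,\lT\}$ and $V\in\{\Tr,\rT\}$, defined by \eqref{eq:canonical},
\begin{equation}\label{eq:coass}
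(U\oo\id)(\id\oo V)=(\id\oo V)(U\oo\id).
\end{equation}
Both sides map $A\oo A\oo A$ to its quotient by the relations of the target of $U$ in the first two legs and those of the target of $V$ in the last two legs.
\end{enumerate}
\end{definition}

Since $A=BCABC$, any of the factors $x,y,x',y'$ in (3) may be left out. Condition (3) makes the compositions in (4) well-defined, and shows that the canonical maps descend to
\[
\Tr\colon P\to L,\qquad \lT\colon Q\to R,\qquad \Tl\Sigma\colon Q\to L,\qquad \rT\Sigma\colon P\to R.
\]
Bijectivity always refers to these domains. Multiplying by $a\oo1$ on the right and using (1), one sees that for $w\in P$,
\begin{align}
\Tr((c\oo1)w)&=\Delta_C(c)\Tr(w), & \Tr(w(1\oo d))&=\Tr(w)(1\oo d),\label{eq:A-linear}\\
\Tr(cy\oo b)&=\Tr(c\oo b)(y\oo1), & \Tr(c\oo yb)&=\Tr(c\oo b)(t_C(y)\oo1),\label{eq:C-linear}
\end{align}
and the other canonical maps obey the corresponding rules. We use Sweedler notation only to abbreviate the finite sums of simple tensors provided by (2):
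\begin{align*}
a_{(1)}\oo a_{(2)}b&=\Delta_C(a)(1\oo b), & ba_{[1]}\oo a_{[2]}&=(b\oo1)\Delta_B(a),\\
a_{(1)}b\oo a_{(2)}&=\Delta_C(a)(b\oo1), & a_{[1]}\oo ba_{[2]}&=(1\oo b)\Delta_B(a).
\end{align*}

\begin{definition}
\emph{Counits} for $\mathcal A$ are linear maps $\eC\colon A\to C$ and $\eB\colon A\to B$ such that
\begin{align*}
\eC(ya)&=y\eC(a), & \eB(ax)&=\eB(a)x,\\
\eC(t_C(y)a)&=\eC(a)y, & \eB(at_B(x))&=x\eB(a),\\
\eC(a_{(1)})a_{(2)}b&=ab, & ba_{[1]}\eB(a_{[2]})&=ba,\\
t_C(\eC(a_{(2)}))a_{(1)}b&=ab, & ba_{[2]}t_B(\eB(a_{[1]}))&=ba.
\end{align*}
\end{definition}

By the first two rows, $C_0:=\eC(A)$ and $B_0:=\eB(A)$ are ideals of $C$ and $B$. By the last row, $t_C(C_0)A=A=At_B(B_0)$.

\begin{definition}
An \emph{antipode} for $\mathcal A$ is a linear map $S\colon A\to M(A)$ such that
\begin{itemize}
\item[(S1)] $S(ab)=S(b)S(a)$;
\item[(S2)] $S(t_C(y)a)=S(a)y$, $S(at_B(x))=xS(a)$, $S(at_C(y))=yS(a)$ and $S(t_B(x)a)=S(a)x$;
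\item[(S3)] $S(a_{(1)})a_{(2)}b=\eB(a)b$ and $ba_{[1]}S(a_{[2]})=b\eC(a)$ for some counits $\eB,\eC$;
\item[(S4)] $S(A)A=A=AS(A)$.
\end{itemize}
It is \emph{invertible} if it is a bijection from $A$ onto $A$.
\end{definition}

Given (S1) and (S4), condition (S2) says that the extension of $S$ to $M(A)$ inverts $t_B$ and $t_C$, which is the formulation in \cite{TVD}.

These definitions are invariant under the symmetry that reverses the order of all products and of all tensor legs and exchanges $B$ with $C$. It exchanges $L$ with $R$, $P$ with $Q$, $\Tr$ with $\lT$ and $\Tl$ with $\rT$. The words ``by symmetry'' will always refer to it.

\begin{lemma}\label{lemma:counit}
If $\mathcal A$ has counits and $\Tr$ is surjective, then $\eC$ is unique and
\[
\eC(d_{(1)}f)d_{(2)}=d\eC(f).
\]
\end{lemma}

\begin{proof}
The map $\mu\colon L\to A$, $a\oo b\mapsto\eC(a)b$, satisfies $\mu\Tr=m$. This determines $\mu$ and hence $\eC$. By \eqref{eq:A-linear}, it also gives $\mu(\Delta_C(d)l)=d\mu(l)$ for all $l\in L$. Take $l=f\oo b$ and cancel $b$.
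\end{proof}

\section{Multiplier Hopf algebroids}\label{section:hopf}

We fix a multiplier bialgebroid $\mathcal A$. The following lemma is used in both directions.

\begin{lemma}\label{lemma:key}
Suppose that $\mathcal A$ has counits and that a linear map $S\colon A\to\End(A)$ satisfies
\begin{equation}\label{eq:half}
S(t_C(y)a)=S(a)y,\qquad S(at_B(x))=xS(a),\qquad S(a_{(1)})(a_{(2)}b)=\eB(a)b.
\end{equation}
Define $\beta_b\colon R\to P$ by $\beta_b(u\oo v)=u\oo S(v)b$. If $w\in P$ and $\Tr(w)=\sum_ia_i\oo b_i$, then
\begin{equation}\label{eq:key}
(c\oo1)w=\sum_i\beta_{b_i}\big((c\oo1)\Delta_B(a_i)\big)\quad\text{for all }c\in A.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\oo v\oo b\mapsto u\oo S(v)b\in P$ respects the relations of $R$ in the first two legs and those of $L$ in the last two. We may assume that $w=u\oo v$. Evaluate \eqref{eq:coass} for $(U,V)=(\lT,\Tr)$ at $c\oo u\oo v$ and apply this map. The left side gives the sum in \eqref{eq:key}, and the right side gives $cu_{[1]}\oo\eB(u_{[2]})v=cu\oo v$.
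\end{proof}

\begin{proposition}\label{proposition:construction}
Suppose that $\mathcal A$ has counits and that $\Tr$ and $\lT$ are bijective. Then exactly one linear map $S\colon A\to M(A)$ satisfies (S1)--(S3). Moreover,
\[
S(A)A=\eB(A)A\quad\text{and}\quad AS(A)=A\eC(A).
\]
\end{proposition}

\begin{proof}
The counits are unique by Lemma \ref{lemma:counit} and symmetry. So (S3) forces the definition
\[
S(a)b:=\sum_i\eB(u_i)v_i,\quad\text{where }\sum_iu_i\oo v_i=\Tr^{-1}(a\oo b).
\]
This gives a map $S\colon A\to\End(A)$ that satisfies the first and the third equation in \eqref{eq:half}. The two rules \eqref{eq:C-linear} give $S(at_B(x))=xS(a)$ and $S(at_C(y))=yS(a)$. By Lemma \ref{lemma:key} and \eqref{eq:A-linear},
\begin{equation}\label{eq:action}
ca_{[1]}\oo S(a_{[2]})b=(c\oo1)\Tr^{-1}(a\oo b)=\Tr^{-1}\big(\Tr(c\oo b)(a\oo1)\big).
\end{equation}

Apply $m$ to the first equality. As $m\Tr^{-1}(a\oo b)=\eC(a)b$, we obtain $ca_{[1]}S(a_{[2]})=c\eC(a)$ in $\End(A)$. Since $\lT$ is surjective, $AS(A)=A\eC(A)\subseteq A$. Hence $S$ maps into $M(A)$ and (S3) holds. By symmetry, we now also have $S(A)A=\eB(A)A$ and the last relation in (S2).

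It remains to prove (S1). The formula $w\cdot a:=\Tr^{-1}(\Tr(w)(a\oo1))$ defines a right action of $A$ on $P$, and \eqref{eq:action} reads $\beta_b((c\oo1)\Delta_B(a))=(c\oo b)\cdot a$. Therefore
\[
\beta_b(r\Delta_B(d))=\beta_b(r)\cdot d
\]
holds for $r=(c\oo1)\Delta_B(a)$, and hence for all $r\in R$. For $r=c\oo a$, it becomes
\[
cd_{[1]}\oo S(ad_{[2]})b=cd_{[1]}\oo S(d_{[2]})S(a)b.
\]
Since $\lT$ is surjective, we may replace $cd_{[1]}\oo d_{[2]}$ by any $u\oo v\in R$. Applying $m$ and cancelling $u$ and $b$, we find $S(av)=S(v)S(a)$.
\end{proof}

We turn to the converse. The next lemma ensures that for an antipode, the maps $\id\oo S\colon R\to P$ and $S\oo\id\colon L\to Q$ make sense.

\begin{lemma}\label{lemma:range}
Every antipode $S$ maps $A$ into $A$ and satisfies
\begin{equation}\label{eq:inner}
S(a_{(1)}d)a_{(2)}=S(d)\eB(a),\qquad a_{[1]}S(da_{[2]})=\eC(a)S(d).
\end{equation}
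\end{lemma}

\begin{proof}
Multiplied by $b$ on the right, both sides of the first equation become the image of $\Delta_C(a)(d\oo b)$ under $u\oo v\mapsto S(u)v$. The second follows by symmetry. The first shows that $S(A)B_0\subseteq A$. Since $A=At_B(B_0)A$, we get $S(A)=S(A)B_0S(A)\subseteq A$.
\end{proof}

\begin{proposition}\label{proposition:converse}
Let $S$ be an antipode. Then $\Tr$ and $\lT$ are surjective, \eqref{eq:N} holds, the kernel of $\Tr$ is annihilated by $A\oo1$, and
\begin{align}
\Tr\big(a_{[1]}\oo S(ba_{[2]})\big)&=a\oo S(b), & \lT\big(S(b_{(1)}a)\oo b_{(2)}\big)&=S(a)\oo b,\label{eq:inverse}\\
\Tr\circ(\id\oo S)\circ\lT&=\Tl\Sigma, & \lT\circ(S\oo\id)\circ\Tr&=\rT\Sigma.\label{eq:factor}
\end{align}
\end{proposition}

\begin{proof}
Evaluate \eqref{eq:coass} for $(U,V)=(\Tl,\rT)$ at $d\oo a\oo b$ and apply the map $u\oo v\oo c\mapsto u\oo vS(c)\in L$, which is well-defined by (S2). By \eqref{eq:inner}, the result is
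\[
\Tr\big(a_{[1]}\oo S(ba_{[2]})\big)(d\oo1)=a_{(1)}d\oo\eC(a_{(2)})S(b)=ad\oo S(b).
\]
Cancelling $d$ gives the first equation in \eqref{eq:inverse}. Thus the range of $\Tr$ contains $A\oo S(A)A$, which is all of $L$, and then (S3) gives $\eB(A)A=S(A)A=A$.

The claim about the kernel is the case $\Tr(w)=0$ of \eqref{eq:key}. If instead we choose $w$ with $\Tr(w)=a\oo b$ and apply $\Tr$ to \eqref{eq:key}, we get
\[
\Delta_C(c)(a\oo b)=\Tr\big(ca_{[1]}\oo S(a_{[2]})\big)(1\oo b).
\]
Cancelling $b$ gives the first equation in \eqref{eq:factor}. The remaining claims follow by symmetry.
\end{proof}

Together, the two propositions yield the characterization.

\begin{theorem}\label{theorem:main}
For a multiplier bialgebroid $\mathcal A$, the following are equivalent:
\begin{enumerate}
\item There exists an antipode for $\mathcal A$.
\item The maps $\Tr$ and $\lT$ are bijective, and there exist counits with $\eB(A)A=A=A\eC(A)$.
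\end{enumerate}
In this case, the antipode $S$ is unique, maps $A$ into $A$, and satisfies
\[
\Tr^{-1}\circ(\id\oo S)=(\id\oo S)\circ\rT,\qquad \lT^{-1}\circ(S\oo\id)=(S\oo\id)\circ\Tl.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{proposition:construction}, (2) implies (1) and uniqueness. Assume (1). In view of Lemma \ref{lemma:range}, Proposition \ref{proposition:converse} and symmetry, all that is left is injectivity of $\Tr$. If $P$ is non-degenerate over $A\oo1$, this follows from $(A\oo1)\ker\Tr=0$. In general, it is Proposition \ref{proposition:injective} below.
\end{proof}

\section{Degenerate tensor products}\label{section:degenerate}

This section deals with the case that is not covered by the proof in \cite{TVD}. It can be skipped if $A$ has local units. We fix an antipode $S$ and use the preceding results up to Proposition \ref{proposition:converse}.

By \eqref{eq:inverse}, an inverse of $\Tr$ has to send $a\oo S(d)b$ to $a_{[1]}\oo S(da_{[2]})b$. We must show that the latter depends on $d$ and $b$ only through $S(d)b$. Let $E$ be the quotient of $L$ by the relations $cd\oo b=d\oo S(c)b$, and denote the class of $l\in L$ by $[l]$. The algebra $M(A)$ acts on $E$ by right multiplication in the second leg, and $B$ and $C$ act on the left by
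\[
x[d\oo b]=[dt_B(x)\oo b],\qquad y[d\oo b]=[dt_C(y)\oo b].
\]
These three actions commute, and the surjection
\[
\pi\colon E\to A,\qquad [d\oo b]\mapsto S(d)b,
\]
is linear for each of them. Let $Z=\ker\pi$.

\begin{lemma}\label{lemma:Z}
We have $C_0Z=0$.
\end{lemma}

\begin{proof}
Consider the ideal $B_1=t_B^{-1}(C_0)$ of $B$. From $AC_0=A$ we get $B_1E=E$, and hence $B_1A=A$. Applying $t_C\eC$ to $B_1A=A$ and $t_B\eB$ to $AC_0=A$, we find
\begin{equation}\label{eq:ideals}
t_C(C_0)\subseteq B_1,\qquad t_B(B_0)\subseteq C_0.
\end{equation}

We first show that $B_1Z=0$. Given $d$ and $f$, choose $w=\sum_iu_i\oo v_i\in P$ with $\Tr(w)=\Delta_C(d)(f\oo1)$. Then $\sum_iu_iv_i=d\eC(f)$ by Lemma \ref{lemma:counit}, and $\rT\Sigma(w)=S(f)\oo d$ by the second equations in \eqref{eq:factor} and \eqref{eq:inverse}. Applying $\Tr(\id\oo S)$ and using the first equation in \eqref{eq:inverse}, we get $\sum_iv_i\oo S(u_i)=\Tr(S(f)\oo S(d))$. Consequently,
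\[
[d\eC(f)\oo b]=\sum_i[v_i\oo S(u_i)b]=[\Tr(S(f)\oo S(d)b)].
\]
So the action of $t_B^{-1}(\eC(f))$ on $E$ factors through $\pi$, as claimed.

Now suppose that $F\colon E\to E$ and $G\colon A\to E$ are left $B$-linear and $\pi F=\pi G\pi$. Then $F-G\pi$ maps $E=B_1E$ into $B_1Z=0$, and so $F(Z)=0$. We use this three times, writing $\widehat u$ for an arbitrary preimage of $u$ under $\pi$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
F(\xi) & G(a) & \text{conclusion}\\ \hline
\xi d & t_C(\eC(a_{(2)}))\,\widehat{a_{(1)}d} & ZA=0\\
\xi\,\eC(f) & \widehat{af_{[1]}}\,S(f_{[2]}) & ZC_0=0\\
\eC(f)\,\xi & \widehat{a_{[2]}}\,t_B(\eB(S(f)a_{[1]})) & C_0Z=0
\end{array}
\]
The choice of preimages does not matter. In the first row this follows from $B_1Z=0$ and \eqref{eq:ideals}, in the second from $ZA=0$ and $S(A)\subseteq A$, and in the third from $ZC_0=0$ and \eqref{eq:ideals}. By the module properties of $\eC$, $S$ and $\eB$, the maps that send $u\oo v$ to
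\[
t_C(\eC(v))\,\widehat u,\qquad \widehat u\,S(v),\qquad \widehat v\,t_B(\eB(u))
\]
then descend to $L$, $R$ and $R$, respectively. So each $G$ is well-defined. It is left $B$-linear because $\Delta(xa)=(1\oo x)\Delta(a)$ for both comultiplications and $t_C(\eC(xv))=x\,t_C(\eC(v))$.

Finally, $\pi F=\pi G\pi$ is a counit law in the first row and (S3) in the second. In the third, choose $w$ with $\Tr(w)=f\oo a$. Then $S(f)a_{[1]}\oo a_{[2]}=\rT\Sigma(w)$ by \eqref{eq:factor}, and the counit laws give $\pi G(a)=m(w)=\eC(f)a$.
\end{proof}

\begin{proposition}\label{proposition:injective}
If $\mathcal A$ has an antipode, then $\Tr$ is injective.
\end{proposition}

\begin{proof}
By (S1) and (S2), there is a linear map
\[
\Phi\colon A\oo E\to P,\qquad a\oo[d\oo b]\mapsto\beta_b\big((1\oo d)\Delta_B(a)\big),
\]
and $\Phi(t_C(y)a\oo\xi)=\Phi(a\oo y\xi)$ by Definition \ref{definition:bialgebroid} (3). As $A=t_C(C_0)A$, Lemma \ref{lemma:Z} shows that $\Phi$ vanishes on $A\oo Z$. So it induces a map $\Phi'\colon L\to P$, and $\Tr\Phi'=\id$ by \eqref{eq:inverse}.

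It suffices to show that $\Phi'$ is surjective. Since $P=(S(A)\oo1)P$, equation \eqref{eq:key} shows that the elements $\beta_b(\lT(S(d)\oo a))$ span $P$. By \eqref{eq:factor} and surjectivity of $\Tr$, each $\lT(S(d)\oo a)$ lies in the range of $\rT$. Hence these elements lie in the range of $\Phi'$.
\end{proof}

\section{The regular case}\label{section:regular}

The criterion of \cite{TVD} for invertibility of the antipode needs no correction.

\begin{theorem}\label{theorem:regular}
Let $\mathcal A$ be a multiplier bialgebroid.
\begin{enumerate}
\item An antipode for $\mathcal A$ is invertible if and only if $\Tl$ is bijective, and if and only if $\rT$ is bijective.
\item There exists an invertible antipode for $\mathcal A$ if and only if $\mathcal A$ has counits and all four canonical maps are bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By symmetry, it is enough to consider $\Tl$. By \eqref{eq:factor} and Theorem \ref{theorem:main}, this map is bijective if and only if $\id\oo S\colon R\to P$ is. If $S$ is invertible, then $\id\oo S^{-1}$ is an inverse of the latter. Conversely, let $\id\oo S$ be bijective. Applying $u\oo v\mapsto\eB(u)v$ to its range, we get $A=B_0A=B_0S(A)\subseteq S(A)$. If $S(b)=0$, then \eqref{eq:inverse} gives $a_{[1]}\oo ba_{[2]}=0$ for all $a$. Thus $ba=0$ by a counit law, and $b=0$.

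(2) In view of (1) and Theorem \ref{theorem:main}, we only have to derive \eqref{eq:N} from bijectivity of the four maps. The map $\mu\colon L\to A$ in the proof of Lemma \ref{lemma:counit} is surjective, and it sends the range of $\Tl$ into $A\eC(A)$. So $A\eC(A)=A$, and by symmetry, $\eB(A)A=A$.
\end{proof}

\section{An example}\label{section:example}

We construct a multiplier bialgebroid which has counits and bijective maps $\Tr$ and $\lT$, but no antipode.

\subsection{The base algebra}
Let $N$ be the algebra of all finitely supported $\Z\times\Z$-matrices over $\C[s]$ whose constant term is upper triangular. Let $I\subseteq N$ be the ideal of those matrices whose constant term vanishes in all columns $j<0$. Denote the matrix units by $e_{ij}$, and define a $\C[s]$-linear automorphism $\theta$ and a functional $\omega$ of $N$ by
\[
\theta(e_{ij})=e_{i+1,j+1},\qquad \omega(n)=\sum_i\int_0^1n_{i,i+1}(s)\,ds.
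\]
Then
\begin{equation}\label{eq:modular}
\theta(I)\subsetneq I\quad\text{and}\quad\omega(nn')=\omega(n'\theta(n))\ \text{ for all }n,n'\in N.
\end{equation}
If $n_{ij}\neq0$, then $r=s\,\overline{n_{ij}}\,e_{j,i+1}$ and $\theta^{-1}(r)$ lie in $I$, and $\omega(\theta^{-1}(r)n)=\omega(nr)>0$. So $N$ acts faithfully on $I$ from both sides, and the pairing $(q,p)\mapsto\omega(qp)$ on $I$ is non-degenerate.

We claim that multiplication induces isomorphisms
\begin{equation}\label{eq:firm}
I\oo_NI\cong I\quad\text{and}\quad\theta^{-1}(I)\oo_NI\cong I.
\end{equation}
Indeed, the left $N$-module $I$ is the direct sum of its columns. The $j$th column equals $Ne_{jj}$ if $j\geq0$, and otherwise it is the increasing union of the modules $N\cdot se_{kj}\cong Ne_{kk}$ as $k\to\infty$. Since $J\oo_NNe_{kk}\cong Je_{kk}$ for every right ideal $J$, both maps are injective. They are surjective because $I\subseteq\theta^{-1}(I)$ and $II=I$. For the last equality, write $e_{ij}=e_{ij}e_{jj}$ if $j\geq\max(i,0)$, and $se_{ij}=e_{ik}\cdot se_{kj}$ with $k\geq\max(i,0)$ in general.

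\subsection{The multiplier bialgebroid}
For $p,q\in I$, let $(p|q)$ be the operator $r\mapsto\omega(qr)p$ on $I$. These operators span an algebra $A\cong I\oo I$, which has local units because the pairing is non-degenerate. For $n\in N$, the operators $y_n\colon r\mapsto nr$ and $x_n\colon r\mapsto rn$ are multipliers of $A$:
\begin{align*}
y_n(p|q)&=(np|q), & (p|q)y_n&=(p|qn),\\
x_n(p|q)&=(pn|q), & (p|q)x_n&=(p|\theta^{-1}(n)q).
\end{align*}
Let $B=\{x_n:n\in N\}$ and $C=\{y_n:n\in N\}$, and put $t_C(y_n)=x_n$ and $t_B(x_n)=y_{\theta^{-1}(n)}$.

Write $a=(p|q)$ and $a_i=(p_i|q_i)$. By \eqref{eq:firm}, we can identify $L$, $R$, $P$ and $Q$ with $I^{\oo3}$ by sending $a_1\oo a_2$ to
\begin{align*}
L&\colon\ p_1p_2\oo q_1\oo q_2, & R&\colon\ p_1\oo p_2\oo q_2q_1,\\
P&\colon\ p_1\oo\theta^{-1}(p_2)q_1\oo q_2, & Q&\colon\ p_1\oo q_1p_2\oo q_2.
\end{align*}
Let $\Delta_C(a)$ act on the first factor of $L$ by $r\mapsto\omega(qr)p$, and let $\Delta_B(a)$ act on the last factor of $R$ by $r\mapsto\omega(rp)q$.

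\begin{proposition}
These data form a multiplier bialgebroid with counits. Its canonical maps $\Tr$ and $\lT$ are bijective, but it has no antipode.
\end{proposition}

\begin{proof}
We check the conditions in Definition \ref{definition:bialgebroid}. Clearly $\Delta_C$ and $\Delta_B$ are actions, and (1) holds because $A$ has local units. We have
\[
\Delta_C(a)(a_1\oo a_2)=\omega(qp_1p_2)\,p\oo q_1\oo q_2,\qquad (a_1\oo a_2)\Delta_B(a)=\omega(q_2q_1p)\,p_1\oo p_2\oo q.
\]
By \eqref{eq:modular}, condition (2) therefore holds with
\begin{align*}
\Tr(a_1\oo a_2)&=p_1\oo\theta^{-1}(p_2)q_1\oo q_2, & \lT(a_1\oo a_2)&=p_1\oo q_1p_2\oo q_2,\\
\Tl(a_1\oo a_2)&=p_2\oo q_1\oo q_2p_1, & \rT(a_1\oo a_2)&=p_1\theta(q_2)\oo p_2\oo q_1.
\end{align*}
In particular, $\Tr$ and $\lT$ become the identity of $I^{\oo3}$ and are bijective. Condition (3) holds because $y_n\oo x_{n'}$ acts on the first factor of $L$ by $r\mapsto nrn'$, and on the last factor of $R$ by $r\mapsto\theta^{-1}(n')rn$.

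For (4), we use \eqref{eq:firm} to identify each target with $I^{\oo4}$. The following table lists the image of $a_1\oo a_2\oo a_3$ under this identification, and the value which the formulas above give for either side of \eqref{eq:coass} at $a_1\oo a_2\oo a_3$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
U,\ V & \text{identification} & \text{common value}\\ \hline
\Tl,\ \Tr & p_1p_2p_3\oo q_1\oo q_2\oo q_3 & p_2\oo q_1\oo\theta^{-1}(p_3)q_2p_1\oo q_3\\
\lT,\ \rT & p_1\oo p_2\oo p_3\oo q_3q_2q_1 & p_1\oo q_1p_2\theta(q_3)\oo p_3\oo q_2\\
\lT,\ \Tr & p_1\oo p_2p_3\oo q_2q_1\oo q_3 & p_1\oo q_1p_2\oo\theta^{-1}(p_3)q_2\oo q_3\\
\Tl,\ \rT & p_1p_2\oo p_3\oo q_1\oo q_3q_2 & p_2\theta(q_3)\oo p_3\oo q_1\oo q_2p_1
\end{array}
\]

Next, put $\eC(a)=\omega(q)y_p$ and $\eB(a)=\omega(p)x_{\theta(q)}$. These maps have the required module properties, and
\begin{align*}
\eC(a_1)a_2&=\omega(q_1)(p_1p_2|q_2), & a_1\eB(a_2)&=\omega(p_2)(p_1|q_2q_1),\\
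t_C(\eC(a_2))a_1&=\omega(q_2)(p_1p_2|q_1), & a_2t_B(\eB(a_1))&=\omega(p_1)(p_2|q_2q_1).
\end{align*}
Each of these four maps applies $\omega$ to one factor of $I^{\oo3}$. The counit laws now follow from the formulas for the canonical maps, \eqref{eq:modular} and $a_1a_2=\omega(q_1p_2)(p_1|q_2)$.

Finally, $\eB(A)A\subseteq\theta(I)\oo I\neq A$. The counits are unique by Lemma \ref{lemma:counit} and symmetry, so Theorem \ref{theorem:main} shows that there is no antipode.
\end{proof}

In this example, the map provided by Proposition \ref{proposition:construction} is $(p|q)\mapsto(\theta(q)|p)$. Its range is the proper right ideal $\theta(I)\oo I$ of $A$, so it satisfies (S1)--(S3) but not (S4).

\end{document}
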